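\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\ds}{\mathrm{ds}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\ty}{\tilde{y}}
\newcommand{\tz}{\tilde{z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\JL}{JL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\GO}{\GL_2(\cO_K)}
\newcommand{\OD}{\cO_D^\times}

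\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{conj}[subsection]{Conjecture}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[Breuil--M\'ezard for quaternion algebras]{Transferring the
Breuil--M\'ezard conjecture to quaternion algebras by counting lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gee and Geraghty proved that the Breuil--M\'ezard conjecture for $\GL_2$
implies its analogue for a quaternion algebra. We give a short proof of
their theorem, for every $p$-adic field. The Brauer characters of types
are computed from the property that defines types and a count of lattices,
without constructing any supercuspidal representation or using formal
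degrees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

Let $K$ be a finite extension of $\Q_p$, and let $\rhobar$ be a
two-dimensional mod $p$ representation of its absolute Galois group. The
Breuil--M\'ezard conjecture (\cite{BM}, \cite{KisinICM}) concerns the rings
$R^{\tau,\lambda}$ which parametrise the potentially semistable lifts of
$\rhobar$ of inertial type $\tau$ and Hodge type $\lambda$. It predicts
that the Hilbert--Samuel multiplicity of the special fibre of
$R^{\tau,\lambda}$ is obtained by applying a fixed linear functional
$\iota$ to the reduction of a representation
$\sigma(\tau)\otimes W_\lambda$ of $\GO$.

Let $D$ be the quaternion division algebra over $K$. In \cite{GG}, Gee and
Geraghty state a parallel conjecture for discrete series lifts, in which a
representation $\sigma_D(\tau)$ of $\OD$ takes the place of $\sigma(\tau)$.
Their main theorem is that the first conjecture implies the second. They
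define a map $\JL_p$ from virtual mod $p$ representations of $\OD$ to those
of $\GO$, and show that $\iota\circ\JL_p$ is the required functional.
Nearly all of the work lies in the identity
\begin{equation}\label{eq:intro}
\JL_p(\sigmabar_D(\tau))=\sigmabar(\tau)\qquad\text{for supercuspidal }\tau.
\end{equation}
To prove it they twist to a minimal representation and separate even and
odd conductors. They then use Carayol's construction of the representations
of both groups and his calculation of formal degrees \cite{Carayol},
Henniart's explicit description of $\sigma(\tau)$, and Kutzko's character
formulas \cite{Kutzko}. Dotto \cite{Dotto} has extended the theorem to all
central division algebras. His proof uses the description of the
Jacquet--Langlands correspondence in terms of simple types
\cite{DottoJL}, unramified base change, explicit character formulas and
formal degrees.

In this paper we keep the map $\JL_p$ and the strategy of \cite{GG}, and
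prove \eqref{eq:intro} without any of these tools. When $\tau$ is
supercuspidal, all we use about $\sigma(\tau)$ is its multiplicity in the
infinite-dimensional irreducible representations of $\GL_2(K)$. We take for
granted the existence of $\sigma(\tau)$, of the local Langlands and
Jacquet--Langlands correspondences, and of the lifting rings, since these
are needed to state the conjectures.

Here is the argument. Write $\sigma=\sigma(\tau)$ and
$\sigma_D=\sigma_D(\tau)$, and let $q$ be the order of the residue field of
$K$. We must compare traces at split, elliptic and central elements of order
prime to $p$. As $\sigma$ occurs in no principal series, it has no vector
fixed by the upper unipotent subgroup $N$ of $\GO$, and this makes the split
traces vanish. Next, the representations of $\GL_2(K)$ and $D^\times$
compactly induced from $\sigma$ and $\sigma_D$, with a fixed central
character, correspond under Jacquet--Langlands. The character of the former
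at an elliptic element $g$ is a sum over the lattice classes fixed by $g$.
If $g$ is elliptic modulo the uniformiser then it fixes one class, which
gives the elliptic traces. If instead $g$ is close to $1$ in the unramified
torus, the same formula gives the first of the equations
\[
\dim\sigma+(q+1)S=-2\dim\sigma_D,\qquad \dim\sigma+(q-1)S=0,
\]
where $S$ is a weighted sum of traces of unipotent elements. The second
equation says that $\sigma^N=0$. Eliminating $S$ gives
$\dim\sigma=(q-1)\dim\sigma_D$, which settles the central elements.

Several ingredients are classical, although we prove what we need of them.
Lemma~\ref{lem:induction} is an instance of general results on the compact
induction of types (\cite{Bushnell}, \cite[\S5]{BK}). The sum over fixed
lattices is the Frobenius formula for a compactly induced character
(\cite[Appendix]{BHlift}), and the count of lattices is the usual one for
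orbital integrals on $\GL_2$ (\cite[\S5]{Kottwitz}). The idea of reading a
degree from a supercuspidal character near the identity goes back to Howe
\cite{Howe} and Harish-Chandra; see also \cite{HV}. Our contribution is to
apply these ideas directly to $\sigma(\tau)$, and to observe that the
unknown traces can be eliminated. No result of \cite{GG} or \cite{Dotto} is
used.

\subsection{Notation}
The prime $p$ is arbitrary. We write $\cO_K$, $\varpi$ and $k$ for the
integers, a uniformiser and the residue field of $K$, and
$G_K\supset W_K\supset I_K$ for its Galois, Weil and inertia groups. Smooth
characters of $\cO_K^\times$ are viewed as characters of $I_K$ by local
class field theory. Put $G=\GL_2(K)$ and $U_m=1+\varpi^mM_2(\cO_K)$ for
$m\ge1$. Let $\rec_p$ be the local Langlands correspondence over $\Qpbar$,
normalised as in \cite{HT}.

Let $\cO_D$, $\varpi_D$ and $\Nm$ be the maximal order, a uniformiser and
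the reduced norm of $D$. Fix an unramified quadratic extension $L$ of $K$
inside $D$. Its residue field is $l=\cO_D/\varpi_D$, on which conjugation by
$\varpi_D$ acts by $z\mapsto z^q$. Write $\cO_L=\cO_K\zeta\oplus\cO_K$, with
$\zeta^2=\beta\zeta+\alpha$ and $\alpha,\beta\in\cO_K$. The basis
$(\zeta,1)$ identifies $L$ with $K^2$ and embeds $L$ in $M_2(K)$, by
\[
\zeta\longmapsto\begin{pmatrix}\beta&1\\ \alpha&0\end{pmatrix}.
\]
Thus $\cO_L^\times$ is a subgroup of both $\GO$ and $\OD$, and $l^\times$ is
a subgroup of $\GL_2(k)$. The Teichm\"uller lift of $z\in l^\times$ is
denoted by $\tz$.

The character of a finite-dimensional representation $V$ is $\chi_V$. If $V$
is a continuous $p$-adic representation of $\GO$ or $\OD$, then
$\overline V$ denotes the semisimplified reduction of a stable lattice. It
is a representation of $\GL_2(k)$ or of $l^\times$.

\section{A transfer of class functions}\label{sec:transfer}

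For a finite group $\Gamma$, let $R(\Gamma)$ be the Grothendieck group of
its finite-dimensional $\Fpbar$-representations, and let $\cC(\Gamma)$ be
the ring of $\Qpbar$-valued functions on its $p$-regular conjugacy classes.
We identify an element of $R(\Gamma)$ with its Brauer character, so that
$R(\Gamma)\subset\cC(\Gamma)=R(\Gamma)\otimes\Qpbar$.

The $p$-regular classes of $\GL_2(k)$ are of three kinds. They are
represented by the \emph{central} elements $x\in k^\times$, the \emph{split}
elements $\diag(x,y)$ with $x\ne y$, and the \emph{elliptic} elements
$z\in l^\times\setminus k^\times$, with $z$ conjugate to $z^q$. If $V$ is a
representation of $\GO$, the values of $\overline V$ on these classes are
the values of $\chi_V$ at $\tx$, $\diag(\tx,\ty)$ and $\tz$. Similarly, for
a representation of $\OD$, the value of $\overline V$ at $z\in l^\times$ is
the trace of any lift of $z$ of order prime to $p$.

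\begin{defn}[{\cite[\S2]{GG}}]\label{defn:JLp}
The linear map $\JL_p:\cC(l^\times)\to\cC(\GL_2(k))$ sends $f$ to the
function whose values on central, split and elliptic classes are
\[
x\mapsto(q-1)f(x),\qquad \diag(x,y)\mapsto0,\qquad z\mapsto-f(z)-f(z^q).
\]
\end{defn}

Any $h\in\cC(\GL_2(k))$ satisfies $h(z)=h(z^q)$, so
\begin{equation}\label{eq:projection}
\JL_p(f\cdot h|_{l^\times})=\JL_p(f)\cdot h.
\end{equation}
We will see in Corollary~\ref{cor:integral} that $\JL_p$ carries
$R(l^\times)$ into $R(\GL_2(k))$.

\section{Types and their characters}\label{sec:types}

In this section representations are smooth, with coefficients in $\Qpbar$,
which we identify with $\mathbb{C}$. We use the following textbook facts.

\begin{itemize}
\item[(A)] An irreducible supercuspidal representation of $G$ with central
character $\omega$ is projective among the smooth representations with
central character $\omega$ (\cite[\S10a]{BH}).
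\item[(B)] On regular semisimple elements, the character of an irreducible
representation $\pi$ of $G$ is a locally constant function $\Theta_\pi$
(\cite[\S7]{JL}). In particular, for $g\in\cO_L^\times\setminus\cO_K$ we
have $\Theta_\pi(g)=\tr(g\mid\pi^{U_m})$ for all large $m$.
\item[(C)] The Jacquet--Langlands correspondence $\JL$ is a bijection from
irreducible representations of $D^\times$ to discrete series representations
of $G$, compatible with twists and central characters, such that
$\Theta_{\JL(\pi_D)}(g)=-\chi_{\pi_D}(g)$ for $g\in L\setminus K$. It sends
the trivial representation to the Steinberg representation, and those of
dimension greater than one to the supercuspidals (\cite[\S15]{JL},
\cite[\S56]{BH}).
\end{itemize}

\subsection{Types}\label{subsec:types}
By an \emph{inertial type} we mean a smooth representation
$\tau:I_K\to\GL_2(\Qpbar)$ that extends to $G_K$. It is
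\emph{supercuspidal} if some extension is irreducible, and
\emph{discrete series} if it is supercuspidal or scalar. An irreducible
representation $\pi$ of $G$ \emph{has type $\tau$} if
$\rec_p(\pi)|_{I_K}\cong\tau$, the monodromy operator being ignored.

Suppose that $r$ and $r'$ are extensions of $\tau$ to $W_K$, with $r$
irreducible. An eigenvector of Frobenius on $\Hom_{I_K}(r,r')$ is then an
isomorphism from an unramified twist of $r$ to $r'$. Hence the
representations of a given supercuspidal type are exactly the unramified
twists of one supercuspidal representation.

\begin{thm}[Henniart, appendix to \cite{BM}]\label{thm:Henniart}
To each inertial type $\tau$ is attached an irreducible representation
$\sigma(\tau)$ of $\GO$ such that, for every infinite-dimensional
irreducible representation $\pi$ of $G$,
\[
\dim\Hom_{\GO}(\sigma(\tau),\pi)=
\begin{cases}1&\text{if $\pi$ has type $\tau$,}\\0&\text{otherwise.}\end{cases}
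\]
If $\tau=\theta\oplus\theta$ is scalar, then
$\sigma(\tau)=\mathrm{sp}\otimes(\theta\circ\det)$, where $\mathrm{sp}$ is
the space of functions on $\mathbb{P}^1(k)$ modulo constants.
\end{thm}

As usual, we put $\sigma^{\crs}(\tau)=\theta\circ\det$ if
$\tau=\theta\oplus\theta$, and $\sigma^{\crs}(\tau)=\sigma(\tau)$ if $\tau$
is not scalar.

For a discrete series type $\tau$, choose an irreducible representation
$\pi_D$ of $D^\times$ such that $\JL(\pi_D)$ has type $\tau$, and let
$\sigma_D(\tau)$ be any irreducible constituent of $\pi_D|_{\OD}$.
Everything below holds for every such choice. For
$\tau=\theta\oplus\theta$ we get $\sigma_D(\tau)=\theta\circ\Nm$.

\subsection{Split elements}
Put $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and
$N=\{u(b):b\in\cO_K\}$.

\begin{lem}\label{lem:split}
Let $\tau$ be an inertial type, and let $x,y\in k^\times$ be distinct, if
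such elements exist. Then
\[
\sigma(\tau)^N\cong\bigoplus\theta_1\otimes\theta_2
\qquad\text{and}\qquad
\chi_{\sigma(\tau)}(\diag(\tx,\ty))=\sum\theta_1(\tx)\theta_2(\ty).
\]
Here the isomorphism is one of representations of the diagonal subgroup of
$\GO$, and both sums are over the ordered pairs of characters of
$\cO_K^\times$ with $\theta_1\oplus\theta_2\cong\tau$. If $\tau$ is
supercuspidal, both sums are empty.
\end{lem}

\begin{proof}
Any pair $(\theta_1,\theta_2)$ extends to a pair of characters of $K^\times$
whose principal series $\pi$ is irreducible. This $\pi$ has type
$\theta_1\oplus\theta_2$, which is therefore not a supercuspidal type. By
the Iwasawa decomposition, $\pi|_{\GO}$ is induced from the character
$\theta_1\otimes\theta_2$ of the upper triangular subgroup. By Frobenius
reciprocity, the multiplicity of $\theta_1\otimes\theta_2$ in
$\sigma(\tau)_N\cong\sigma(\tau)^N$ is $\dim\Hom_{\GO}(\sigma(\tau),\pi)$.
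Theorem~\ref{thm:Henniart} now gives the isomorphism.

For $t=\diag(\tx,\ty)$ we have $u(b)^{-1}tu(b)=t\,u((1-\ty/\tx)b)$, and
$1-\ty/\tx$ is a unit. So $\chi_{\sigma(\tau)}$ is constant on $tN$, and its
value there equals its average, which is $\tr(t\mid\sigma(\tau)^N)$.
\end{proof}

\subsection{Elliptic and central elements}
For the rest of this section $\tau$ is supercuspidal. Write
$\sigma=\sigma(\tau)$, $\sigma_D=\sigma_D(\tau)\subset\pi_D$ and
$\pi=\JL(\pi_D)$. Let $\omega$ be the common central character of $\pi$ and
$\pi_D$. We let $K^\times$ act on $\sigma$ and $\sigma_D$ through $\omega$,
and set
\[
\Pi=\cind_{K^\times\GO}^{G}\sigma,\qquad
\Pi_D=\Ind_{K^\times\OD}^{D^\times}\sigma_D.
\]

\begin{lem}\label{lem:induction}
Both $\Pi_D$ and $\Pi$ are finite direct sums of irreducible
representations, and $\JL$ matches the summands of $\Pi_D$ with those of
$\Pi$.
\end{lem}

\begin{proof}
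Let $\eta$ be the unramified quadratic character of $K^\times$. The subgroup
$K^\times\OD$ is the kernel of $\eta\circ\Nm$. By Clifford theory for a
subgroup of index two, $\Pi_D$ is the direct sum of the one or two distinct
isomorphism classes among $\pi_D$ and $\pi_D\otimes\eta$.

Let $\pi'$ be an irreducible representation of $G$ with central character
$\omega$. Then $\Hom_G(\Pi,\pi')=\Hom_{\GO}(\sigma,\pi')$. This vanishes if
$\pi'$ is one-dimensional, because $\sigma^N=0$. By
Theorem~\ref{thm:Henniart} and \S\ref{subsec:types}, it therefore has
dimension one if $\pi'$ is an unramified twist of $\pi$, and vanishes
otherwise. The unramified twists with central character $\omega$ are $\pi$
and $\pi\otimes\eta$. By (A), $\Pi$ is the direct sum of the distinct
classes among these two and a representation with no irreducible quotient.
The latter is finitely generated, since $\Pi$ is, so it is zero.
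\end{proof}

For $r\ge0$ put $a_r=\diag(\varpi^r,1)$, and consider the order
$\Lambda_r=\cO_K+\varpi^r\cO_L=a_r\cO_L$.

\begin{prop}\label{prop:count}
Let $g\in\cO_L^\times$ lie in $\Lambda_n\setminus\Lambda_{n+1}$, where
$n\ge0$. Then
\[
-\chi_{\sigma_D}(g)-\chi_{\sigma_D}(\varpi_Dg\varpi_D^{-1})
=\chi_\sigma(g)+(q+1)\sum_{r=1}^nq^{r-1}\chi_\sigma(a_r^{-1}ga_r).
\]
\end{prop}

\begin{proof}
The left side is $-\chi_{\Pi_D}(g)$. By Lemma~\ref{lem:induction}, (B) and
(C), it equals $\tr(g\mid\Pi^{U_m})$ for all large $m$. We compute this
trace.

The set $G/K^\times\GO$ consists of the homothety classes of
$\cO_K$-lattices in $L$. Each class has exactly one member contained in
$\cO_L$ but not in $\varpi\cO_L$. Let $X_r$ be the set of these members
which have index $q^r$ in $\cO_L$. Any $\Lambda\in X_r$ contains a unit $t$
of $\cO_L$. Then $t^{-1}\Lambda$ contains $\cO_K$ and has index $q^r$, so it
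is $\Lambda_r$. Hence
\[
X_r\cong\cO_L^\times/\Lambda_r^\times,\qquad |X_0|=1,\qquad
|X_r|=\frac{|(\cO_L/\varpi^r)^\times|}{|(\cO_K/\varpi^r)^\times|}
=(q+1)q^{r-1}\quad(r\ge1).
\]
Since $\cO_L^\times$ is abelian, $g$ fixes every point of $X_r$ if $r\le n$,
and no point if $r>n$.

The space $\Pi$ is a direct sum of translates of $\sigma$, one for each
lattice class. Those indexed by $X_r$ span a finite-dimensional
representation $\Pi_r$ of $\GO$, and $\Pi^{U_m}=\bigoplus_r\Pi_r^{U_m}$.
Take $m>n$ so large that $U_m$ acts trivially on $\Pi_0,\dots,\Pi_n$.

If $r\le n$ and $t\in\cO_L^\times$, then $g$ commutes with $t$, so it acts
on the summand $ta_r\sigma$ with trace $\chi_\sigma(a_r^{-1}ga_r)$. Thus
$\tr(g\mid\Pi_r^{U_m})=|X_r|\,\chi_\sigma(a_r^{-1}ga_r)$.

Now let $r>n$ and $v\in U_m$. As $v$ acts trivially on $X_{n+1}$, the
element $gv$ has no fixed point there. It has none on $X_r$ either, because
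$\Lambda\mapsto\Lambda+\varpi^{n+1}\cO_L$ is a $\GO$-equivariant map
$X_r\to X_{n+1}$. So $\tr(gv\mid\Pi_r)=0$, and averaging over $v$ gives
$\tr(g\mid\Pi_r^{U_m})=0$. Summing over $r$ completes the proof.
\end{proof}

\begin{cor}\label{cor:dim}
We have $\dim\sigma=(q-1)\dim\sigma_D$.
\end{cor}

\begin{proof}
Choose $n\ge1$ such that $\sigma$ is trivial on $U_n$ and $\sigma_D$ is
trivial on $1+\varpi^n\cO_D$. Take $g=1+\varpi^n\zeta$. For $1\le r\le n$,
\[
a_r^{-1}ga_r=
\begin{pmatrix}1+\beta\varpi^n&\varpi^{n-r}\\ \alpha\varpi^{n+r}&1\end{pmatrix}
\equiv u(\varpi^{n-r})\pmod{\varpi^n}.
\]
With $S=\sum_{r=1}^nq^{r-1}\chi_\sigma(u(\varpi^{n-r}))$,
Proposition~\ref{prop:count} becomes
\[
-2\dim\sigma_D=\dim\sigma+(q+1)S.
\]
On the other hand, $\cO_K/\varpi^n$ has $(q-1)q^{r-1}$ elements $b$ of
valuation $n-r$, and for each of them $u(b)$ is conjugate to
$u(\varpi^{n-r})$ by a diagonal matrix in $\GO$. Since $\sigma^N=0$ by
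Lemma~\ref{lem:split},
\[
0=\sum_{b\in\cO_K/\varpi^n}\chi_\sigma(u(b))=\dim\sigma+(q-1)S.
\]
Subtracting gives $S=-\dim\sigma_D$, and the result follows.
\end{proof}

\section{Compatibility with reduction modulo $p$}\label{sec:compat}

A \emph{weight} $\lambda$ is a family of pairs of integers
$\lambda_{\kappa,1}\ge\lambda_{\kappa,2}$, indexed by the $\Q_p$-embeddings
$\kappa:K\to\Qpbar$. Put
\[
W_\lambda=\bigotimes_\kappa
\bigl(\Sym^{\lambda_{\kappa,1}-\lambda_{\kappa,2}}\Qpbar^2\otimes
\det{}^{\lambda_{\kappa,2}}\bigr).
\]
On the factor indexed by $\kappa$, the group $G$ acts through $\kappa$, and
$D^\times$ acts through an isomorphism
$D\otimes_{K,\kappa}\Qpbar\cong M_2(\Qpbar)$. We write
$\sigmabar(\tau,\lambda)$, $\sigmabar^{\crs}(\tau,\lambda)$ and
$\sigmabar_D(\tau,\lambda)$ for the reductions of the tensor products of
$W_\lambda$ with $\sigma(\tau)$, $\sigma^{\crs}(\tau)$ and
$\sigma_D(\tau)$, omitting $\lambda$ when it is zero. Let
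$F_\lambda\in R(\GL_2(k))$ be the reduction of $W_\lambda|_{\GO}$.

\begin{thm}\label{thm:compat}
For every discrete series type $\tau$, every choice of $\sigma_D(\tau)$ and
every weight $\lambda$,
\[
\JL_p(\sigmabar_D(\tau,\lambda))=
\begin{cases}
\sigmabar(\tau,\lambda)&\text{if $\tau$ is supercuspidal,}\\
\sigmabar(\tau,\lambda)-\sigmabar^{\crs}(\tau,\lambda)&\text{if $\tau$ is scalar.}
\end{cases}
\]
\end{thm}

\begin{proof}
An element of $L^\times$ has the same reduced characteristic polynomial in
$D$ as in $M_2(K)$, so its two actions on $W_\lambda$ have the same trace.
The reduction of $W_\lambda|_{\OD}$ is therefore $F_\lambda|_{l^\times}$,
and by \eqref{eq:projection} we may assume that $\lambda=0$.

Let $\tau$ be supercuspidal. On split classes both sides vanish, by
Lemma~\ref{lem:split}. On the class of an elliptic $z$ they agree by
Proposition~\ref{prop:count} with $g=\tz$ and $n=0$, since
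$\varpi_D\tz\varpi_D^{-1}$ is a lift of $z^q$ of order prime to $p$. On a
central $x$ they agree by Corollary~\ref{cor:dim}, since $\tx$ acts on both
types by $\omega(\tx)$.

Let $\tau=\theta\oplus\theta$. The characters $\theta\circ\det$ and
$\theta\circ\Nm$ agree on $\cO_L^\times$, so by \eqref{eq:projection} we may
assume that $\theta=1$. The trace of an element on $\mathrm{sp}-1$ is its
number of fixed points on $\mathbb{P}^1(k)$ minus $2$. On central, split and
elliptic classes this is $q-1$, $0$ and $-2$, which are the values of
$\JL_p(1)$.
\end{proof}

\begin{cor}\label{cor:integral}
Every character $\psi:l^\times\to\Qpbar^\times$, inflated to $\OD$, is a
choice of $\sigma_D(\tau)$ for a discrete series type $\tau$, which is
supercuspidal if $\psi\ne\psi^q$. Consequently
$\JL_p(R(l^\times))\subset R(\GL_2(k))$.
\end{cor}

\begin{proof}
Extend $\psi$ to $K^\times\OD$ by $\varpi\mapsto1$, and let $\pi_D$ be an
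irreducible summand of its induction to $D^\times$. Then $\pi_D$ contains
$\psi$ and its conjugate $\psi^q$, so $\dim\pi_D>1$ if $\psi\ne\psi^q$. Take
$\tau$ to be the type of $\JL(\pi_D)$. The last assertion follows from
Theorem~\ref{thm:compat}, because the characters $\psi$ form a basis of
$R(l^\times)$.
\end{proof}

\section{The Breuil--M\'ezard conjectures}\label{sec:BM}

Let $E\subset\Qpbar$ be a finite extension of $\Q_p$, with uniformiser
$\varpi_E$ and residue field $\F$, and let $\rhobar:G_K\to\GL_2(\F)$ be
continuous. As in \cite{GG}, we enlarge $E$ when necessary, so that the
types in question are defined over $E$ and the irreducible mod $p$
representations of $\GL_2(k)$ and $l^\times$ are defined over $\F$. This
does not change the Hilbert--Samuel multiplicities $e(\cdot)$ below. We set
$e(0)=0$.

Let $R^{\tau,\lambda}$ be the reduced, $p$-torsion free quotient of the
universal lifting ring of $\rhobar$ which parametrises the potentially
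semistable lifts of inertial type $\tau$ and Hodge--Tate weights
$\{\lambda_{\kappa,1}+1,\lambda_{\kappa,2}\}_\kappa$. Let
$R^{\tau,\lambda,\crs}$ be the corresponding quotient for potentially
crystalline lifts. These rings are constructed in \cite[\S2.7]{KisinPST},
and each is either zero or equidimensional of dimension $d=5+[K:\Q_p]$
(\cite[Theorems 3.3.4 and 3.3.8]{KisinPST}). In particular the spectrum of
$R^{\tau,\lambda,\crs}$ is a union of irreducible components of that of
$R^{\tau,\lambda}$. The two rings coincide when $\tau$ is not scalar, as the
monodromy operator is then zero.

\begin{conj}[Breuil--M\'ezard for $\GL_2$]\label{conj:GL2}
There exist homomorphisms $\iota,\iota_{\crs}:R(\GL_2(k))\to\Z$ such that,
for all $\tau$ and $\lambda$,
\[
\iota(\sigmabar(\tau,\lambda))=e(R^{\tau,\lambda}/\varpi_E),\qquad
\iota_{\crs}(\sigmabar^{\crs}(\tau,\lambda))=e(R^{\tau,\lambda,\crs}/\varpi_E).
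\]
\end{conj}

The next lemma, and the use of an ideal to prove it, come from
\cite[\S5]{GG}.

\begin{lem}\label{lem:equal}
Any $\iota$ and $\iota_{\crs}$ as in Conjecture~\ref{conj:GL2} are equal.
\end{lem}

\begin{proof}
Extend $\iota-\iota_{\crs}$ linearly to $\cC(\GL_2(k))$. It kills
$\sigmabar(\tau)\cdot F_\lambda$ for every non-scalar $\tau$ and every
$\lambda$. Each irreducible mod $p$ representation of $\GL_2(k)$ is one of
the $F_\lambda$, so it kills the ideal generated by these
$\sigmabar(\tau)$. This is the unit ideal provided that on each $p$-regular
class, $\sigmabar(\tau)$ is nonzero for some non-scalar $\tau$.

On a central class any $\tau$ will do. For a split class, let $\theta$ be a
nontrivial smooth character of $\cO_K^\times$ which is trivial on
Teichm\"uller lifts. By Lemma~\ref{lem:split}, $\sigmabar(1\oplus\theta)$
takes the value $2$. For the class of an elliptic $z$, consider the
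characters $\psi_j(w)=\tilde w^j$ of $l^\times$, for $j=1,2$. We have
$\psi_j\ne\psi_j^q$, since $q+1$ does not divide $j$. By
Corollary~\ref{cor:integral} and Theorem~\ref{thm:compat}, there are
supercuspidal types $\tau_j$ with
$\sigmabar(\tau_j)(z)=-\tz^j-\tz^{qj}$. If this vanishes for $j=1$, then for
$j=2$ it is $-2\tz^2\ne0$.
\end{proof}

For supercuspidal $\tau$, put $R^{\tau,\lambda,\ds}=R^{\tau,\lambda}$. For
scalar $\tau$, let $R^{\tau,\lambda,\ds}$ be the reduced quotient of
$R^{\tau,\lambda}$ given by the union of those irreducible components which
are not components of $R^{\tau,\lambda,\crs}$.

\begin{conj}[Breuil--M\'ezard for $D^\times$, \cite{GG}]\label{conj:D}
There exists a homomorphism $\iota_D:R(l^\times)\to\Z$ such that
\[
\iota_D(\sigmabar_D(\tau,\lambda))=e(R^{\tau,\lambda,\ds}/\varpi_E)
\]
for all discrete series types $\tau$, all choices of $\sigma_D(\tau)$ and
all weights $\lambda$.
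\end{conj}

We need a standard additivity property of multiplicities; compare
\cite[\S1.3]{KisinFM}.

\begin{lem}\label{lem:add}
If $\tau$ is scalar, then
$e(R^{\tau,\lambda}/\varpi_E)=e(R^{\tau,\lambda,\crs}/\varpi_E)
+e(R^{\tau,\lambda,\ds}/\varpi_E)$.
\end{lem}

\begin{proof}
Put $A=R^{\tau,\lambda}$ and
$B=R^{\tau,\lambda,\crs}\oplus R^{\tau,\lambda,\ds}$. The ring $A$ is
reduced, and each of its components belongs to exactly one summand of $B$.
So $A\to B$ is injective, with cokernel $C$ of dimension at most $d-1$. As
$B$ has no $\varpi_E$-torsion, we have exact sequences
\begin{gather*}
0\to C[\varpi_E]\to A/\varpi_E\to B/\varpi_E\to C/\varpi_E\to0,\\
0\to C[\varpi_E]\to C\xrightarrow{\varpi_E}C\to C/\varpi_E\to0.
\end{gather*}
Multiplicity in dimension $d-1$ is additive on finite $A$-modules of
dimension at most $d-1$ (\cite[\S14]{Matsumura}). By the second sequence it
takes the same value on $C[\varpi_E]$ and $C/\varpi_E$. By the first, it
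then takes the same value on $A/\varpi_E$ and $B/\varpi_E$.
\end{proof}

We can now prove the theorem of Gee and Geraghty.

\begin{thm}\label{thm:main}
For any $p$, $K$ and $\rhobar$, if Conjecture~\ref{conj:GL2} holds then so
does Conjecture~\ref{conj:D}, with $\iota_D=\iota\circ\JL_p$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:integral}, $\iota\circ\JL_p$ is a homomorphism
$R(l^\times)\to\Z$. For supercuspidal $\tau$, Theorem~\ref{thm:compat} gives
\[
\iota_D(\sigmabar_D(\tau,\lambda))=\iota(\sigmabar(\tau,\lambda))
=e(R^{\tau,\lambda,\ds}/\varpi_E).
\]
For scalar $\tau$, the same theorem and Lemmas~\ref{lem:equal}
and~\ref{lem:add} give
\begin{align*}
\iota_D(\sigmabar_D(\tau,\lambda))
&=\iota(\sigmabar(\tau,\lambda))-\iota_{\crs}(\sigmabar^{\crs}(\tau,\lambda))\\
&=e(R^{\tau,\lambda}/\varpi_E)-e(R^{\tau,\lambda,\crs}/\varpi_E)
=e(R^{\tau,\lambda,\ds}/\varpi_E).\qedhere
\end{align*}
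\end{proof}

As in \cite{GG}, this has an unconditional consequence.

\begin{cor}
Conjecture~\ref{conj:D} is true for $K=\Q_p$ when $p\ge5$.
\end{cor}

\begin{proof}
In this case Conjecture~\ref{conj:GL2} is known for every $\rhobar$, by
\cite{KisinFM}, \cite{Paskunas} and \cite{HuTan}.
\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:equal} uses a wildly ramified type for the split
classes. Tame types would not suffice when $q=3$: by Lemma~\ref{lem:split},
$\sigmabar(\tau)$ then vanishes at $\diag(1,-1)$ for every tame non-scalar
$\tau$.
\end{rem}

\end{document}
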